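\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\eps}{\varepsilon}

\title{Does the Shark Come Back? \\ (Recurrence of heavy-tailed walks with memory)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A step-reinforced random walk repeats a uniformly chosen earlier step with probability $p$, and otherwise takes a fresh step distributed as $\xi$. On the line, with centered steps of finite variance, it is known to be recurrent if and only if $p\le 1/2$. We study what happens without the variance assumption. For every step law we decide whether the walk drifts or oscillates. For centered steps with regular tails, the walk is recurrent if and only if $p\le1/2$ or $\E|\xi|^{1/p}=\infty$. The one-dimensional Shark Random Swim is recurrent exactly when $1\le\alpha\le 1/p$. For general tails there is no critical parameter, and stronger memory can restore recurrence. We find all phase diagrams above $1/2$: for $1\le q<2$, the sets of recurrent parameters in $(1/2,1)$ that arise from laws with a finite $q$-th moment are exactly the $G_\delta$ subsets of $(1/2,1/q)$.\\
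\textit{keywords}: random walk with memory, recurrence, heavy tails, Yule processes
\end{abstract}

\section{Introduction}

Long jumps and long memory are two basic sources of anomalous diffusion, and both are used to model animals in search of food. Each of them makes a walker spread faster, and each can prevent it from returning to its starting point. This paper is about whether the walker returns when both are present.

Let $\xi,\xi_1,\xi_2,\dots$ be i.i.d. real random variables with law $\mu\ne\delta_0$, and let $p\in(0,1)$. Put $Y_1=\xi_1$. For $n\ge2$, with probability $p$ the step $Y_n$ is a copy of a uniformly chosen step among $Y_1,\dots,Y_{n-1}$. Otherwise $Y_n=\xi_n$, and the step is called fresh. The step-reinforced walk and the ordinary walk are
\[S_n=Y_1+\dots+Y_n\qquad\text{and}\qquad \bar S_n=\xi_1+\dots+\xi_n .\]
We call $S$ \emph{recurrent} if $\liminf|S_n|=0$ a.s., and \emph{transient} if $|S_n|\to\infty$ a.s.

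Symmetric steps $\pm1$ give the Elephant Random Walk of Sch\"utz and Trimper \cite{ST}. Symmetric $\alpha$-stable steps give the Shark Random Swim of Businger \cite{Bu}, who asked how heavy tails affect the long time behavior and found that the scaling limit changes at $\alpha p=1$. Her limit theorems were extended by Bertoin \cite{Be1,Be2} and by Hu and Dong \cite{HD}. Recurrence of the Elephant Random Walk was studied by Coletti and Papageorgiou \cite{CP}, Qin \cite{Q1}, and Curien and Laulin \cite{CL}. For centered real steps of finite variance, Qin \cite{Q2} proved that there is a single transition from recurrence to transience, at $p=1/2$. Peres and Qin \cite{PQ} proved transience in dimension at least three without moment assumptions. We work on the line, where heavy tails lead to a different picture.

Call the walk \emph{supercritical} if $p>1/2$ and $\E|\xi|^{1/p}<\infty$. For stable steps this means $\alpha p>1$. Theorem \ref{osc} applies to every step law. A centered supercritical walk escapes in a random direction, at distance of order $n^p$. In all other cases $S$ drifts to $+\infty$, drifts to $-\infty$ or oscillates exactly when $\bar S$ does. This extends the classification of Kesten \cite{Ke} and Erickson \cite{Er} to walks with memory.

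An oscillating walk may still jump over the origin. Theorem \ref{reg} shows that under a mild tail condition, satisfied in every domain of attraction of index $\alpha>1$, a centered walk is recurrent if and only if it is not supercritical. It also treats the indices $\alpha\le 1$. In particular the one-dimensional Shark Random Swim is recurrent if and only if
\[1\le\alpha\le 1/p .\]
So for $p>1/2$, making the tails heavier can turn a transient walk into a recurrent one.

These results suggest that every step law has a critical value of $p$, as is the case for the initial weight in edge-reinforced random walk (Poudevigne \cite{Po}). Our main result, Theorem \ref{diag}, shows that this is false and describes everything that can happen above $1/2$. The set of recurrent parameters is always a $G_\delta$ set, that is, a countable intersection of open sets. Conversely, for every $G_\delta$ set $E\subset(1/2,1)$ there is a smooth, symmetric, unimodal step law with finite mean for which the walk is
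\[\text{recurrent if } p\in(0,1/2]\cup E,\qquad\text{and transient otherwise.}\]
For instance, $E$ can be a single point, a Cantor set, or the set of irrational numbers in $(1/2,1)$. If $E\subset(1/2,1/q)$ with $1\le q<2$, the law can be given a finite moment of order $q$. Thus no moment assumption of order less than two guarantees a unique transition.

The mechanism is the following. For $p>1/2$ the small steps develop a bias, which persists when a rare long step occurs. If the long step throws the walk to the other side of the origin, the small steps carry it back across. This requires the long step to be comparable to the distance the small steps have covered by the time it first appears, and that distance depends on $p$. If $p$ is too large, the long step falls short. If $p$ is too small, it lands so far away that its own repetitions take the walk to infinity. Step laws with widely separated scales were used for ordinary walks by Shepp \cite{Sh}, but this matching of scales is an effect of memory.

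We do not obtain a recurrence test for an arbitrary given law. In particular, Theorem \ref{reg} leaves out the laws attracted to a stable law of index one for which a centering is unavoidable.

Section 2 collects estimates on the clusters of repeated steps. Section 3 deals with drift and oscillation, and Section 4 with recurrence for regular tails. Section 5 characterizes the sets of recurrent parameters.

\section{Clusters and Yule processes}

Let $\eps_i=1$ if step $i$ is fresh, and $\eps_i=0$ otherwise. Let $c_{i,n}$ be the number of times $\xi_i$ is used in the first $n$ steps, so that
\[S_n=\sum_{i\le n}c_{i,n}\xi_i .\]
As observed by K\"ursten \cite{Ku}, the $c_{i,n}$ are the cluster sizes of bond percolation on a random recursive tree. We realize them by the embedding of Athreya and Karlin \cite{AK}.

Let $Z_1,Z_2,\dots$ be independent Yule processes of rate one, started from one individual and independent of $(\eps_i)$ and $(\xi_i)$. Put $T_1=0$. If $\eps_{n+1}=1$, put $T_{n+1}=T_n$. Otherwise let $T_{n+1}$ be the first time after $T_n$ at which $t\mapsto\sum_{i\le n}\eps_iZ_i(t-T_i)$ jumps. Then
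\[c_{i,n}=\eps_iZ_i(T_n-T_i)\]
has the required joint law. Write
\[\F_n=\sigma(\eps_i,\xi_i,T_i,c_{i,m}:i\le m\le n),\qquad \HH=\sigma(\eps_i,Z_i:i\ge1),\]
and let $\P_n$, $\E_n$ denote conditioning on $\F_n$, with $\P_0=\P$. The triples $(\eps_i,Z_i,\xi_i)$, $i>n$, are independent of $\F_n$. The increments $T_{m+1}-T_m$, $m\ge n$, are independent of each other and of $\F_n$. Such an increment is zero with probability $1-p$, and otherwise exponential with mean $1/m$.

The letters $c,C$ denote positive constants that may change from line to line. In this section they depend only on $p$. We often use L\'evy's zero-one law in the following form: if $\P_N(A)\ge c$ a.s. for all large $N$, then $\P(A)=1$.

\subsection{Estimates for the clusters}

Put $\gamma_n=\prod_{1\le j<n}(1+p/j)$. Then $\gamma_n\ge n^p$, and $\gamma_n/n^p$ has a finite limit. Define
\[U_i=e^{-1}\inf_{t\ge0} e^{-t}Z_i(t),\qquad V_i=e\sup_{t\ge0} e^{-t}Z_i(t).\]
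The martingale $e^{-t}Z_i(t)$ is bounded in $L^2$ and its limit is standard exponential. Hence $0<U_i\le1\le V_i$ and $\E V_i<\infty$. Finally, let
\[\Omega_{N,n}=\{|T_m-T_i-p\log(m/i)|\le1\text{ for all }N\le i\le m\le n\},\qquad \Omega_N=\bigcap_n\Omega_{N,n}.\]
Part (a) below is a variant of the comparison with independent variables used in \cite{Bu}.

\begin{lemma}\label{clus}
\textup{(a)} The event $\Omega_N$ is independent of $\F_N$, and $\P(\Omega_N)\to1$. On $\Omega_{N,n}$,
\[\eps_iU_i(n/i)^p\le c_{i,n}\le\eps_iV_i(n/i)^p,\qquad N\le i\le n.\]
\textup{(b)} For $0\le N<i\le n$ we have $\E_N[c_{i,n}^2]\le C(n/i)^{2p}$.\\
\textup{(c)} The limit $X_i=\lim_n c_{i,n}/\gamma_n$ exists and is finite a.s. On $\{\eps_i=1\}$ it is positive, and $\E_i[X_i^{-1/4}]\le Ci^{p/4}$.
\end{lemma}

\begin{proof}
The increment $T_{n+1}-T_n$ has mean $p/n$ and variance at most $2/n^2$. So $T_n-p\log n$ converges a.s., which gives (a). Part (b) follows from
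\[\E_n[c_{i,n+1}(c_{i,n+1}+1)]=(1+2p/n)\,c_{i,n}(c_{i,n}+1).\]
For (c), write $X_i=\eps_iW_i\Lambda_i$, where $W_i=\lim_t e^{-t}Z_i(t)$ and $\Lambda_i=\lim_n e^{T_n-T_i}/\gamma_n$. Under $\P_i$ the variable $W_i$ is standard exponential. By Fatou's lemma,
\[\E_i[1/\Lambda_i]\le\liminf_n\gamma_n\prod_{m=i}^{n-1}\Big(1-\frac p{m+1}\Big)\le Ci^p .\]
The Cauchy--Schwarz and Jensen inequalities finish the proof.
\end{proof}

\subsection{Estimates for the walk}

For $x>0$ put
\[h(x)=\E\min(1,\xi^2/x^2),\qquad h_*(x)=h(x)+\big|\E[\xi;|\xi|\le x]\big|/x .\]
The function $h$ is nonincreasing, and $h(\lambda x)\ge\lambda^{-2}h(x)$ for $\lambda\ge1$. Summing under the expectation shows that, for every $a>0$,
\begin{equation}\label{series}
\sum_nh(an^p)<\infty\quad\text{if and only if the walk is supercritical.}
\end{equation}

\begin{lemma}\label{trunc}
For $x>0$ and every set $I$ of integers in $(N,n]$,
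\[\P_N\Big(\Big|\sum_{i\in I}c_{i,n}\xi_i\Big|>x/2\Big)\le C\sum_{i\in I}h_*\big(x(i/n)^p\big).\]
\end{lemma}

\begin{proof}
Let $y_i=x(i/n)^p$, and replace $\xi_i$ by $\xi_i1_{\{|\xi_i|\le y_i\}}$. This changes the sum with probability at most $\sum h(y_i)$. Center the truncated variables. By Lemma \ref{clus}(b), the centered sum has second moment at most $Cx^2\sum h(y_i)$, and the centering term has first absolute moment at most $Cx\sum h_*(y_i)$. Now apply Markov's inequality.
\end{proof}

If $\E\xi=0$, then $M_n=S_n/\gamma_n$ is a martingale with increments $(Y_n-\E_{n-1}Y_n)/\gamma_n$, as in Bercu \cite{Bc}. Each $Y_n$ has law $\mu$, so
\begin{equation}\label{L2}
\E(M_m-M_n)^2\le\E[\xi^2]\sum_{n<i\le m}i^{-2p}.
\end{equation}

\begin{lemma}\label{mart}
For a centered supercritical walk, $M_n$ converges a.s. and in $L^1$, and $\E\sup_n|M_n|\le C(\E|\xi|^{1/p})^p$.
\end{lemma}

\begin{proof}
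Let $a=(\E|\xi|^{1/p})^p$. Splitting $Y_n$ according to whether $|Y_n|\le an^p$ decomposes $M$ into two martingales $M'$ and $M''$. By Fubini's theorem their increments satisfy
\begin{align*}
\sum_n\E(\Delta M'_n)^2&\le\sum_nn^{-2p}\,\E[\xi^2;|\xi|\le an^p]\le Ca^2,\\
\sum_n\E|\Delta M''_n|&\le2\sum_nn^{-p}\,\E[|\xi|;|\xi|>an^p]\le Ca .
\end{align*}
The claim follows from Doob's inequality.
\end{proof}

\begin{lemma}\label{dich}
If $\xi$ takes both signs, then $\liminf|S_n|\in\{0,\infty\}$ a.s.
\end{lemma}

\begin{proof}
The closed semigroup $G$ generated by the support of $\mu$ contains numbers of both signs, so it is a group. Fix $r,\eta>0$. For each $x\in G$ there is $j\ge1$ with $\P(|x+\bar S_j|<\eta)>0$. This probability is lower semicontinuous in $x$. So on the compact set $G\cap[-r,r]$ we can keep $j$ bounded and the probability bounded below. Given $\F_n$, the next $j$ steps are all fresh with probability $(1-p)^j$. By L\'evy's zero-one law, if $|S_n|\le r$ infinitely often, then a.s. $|S_n|<\eta$ infinitely often.
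\end{proof}

\section{Drift and oscillation}

A walk \emph{oscillates} if its upper limit is $+\infty$ and its lower limit is $-\infty$. In this section and the next, constants may depend on $\mu$.

\begin{theorem}\label{osc}
\textup{(i)} If the walk is supercritical and $\E\xi=0$, then $S_n/n^p$ converges a.s. The limit is a.s. nonzero and takes both signs with positive probability.\\
\textup{(ii)} In every other case, $S$ a.s. tends to $+\infty$, a.s. tends to $-\infty$, or a.s. oscillates, according to which of these $\bar S$ does.
\end{theorem}

If $\E|\xi|<\infty$, then $S_n/n\to\E\xi$ a.s. by Hu and Zhang \cite[Theorem 1.1]{HZ}. This settles the case of a finite nonzero mean. Three cases remain.

\subsection{Centered supercritical case}

Convergence of $S_n/n^p$ was obtained in \cite{Bu} for stable steps and in \cite{Be2} under a moment of order larger than $1/p$. Here it follows from Lemma \ref{mart}.

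Given $\HH$, the limit $M_\infty$ is the sum of $\sum_{i\le n}X_i\xi_i$ and an independent variable. Infinitely many $X_i$ are positive, and $\xi$ is not constant. By the Kolmogorov--Rogozin inequality \cite{Pe}, a sum of $m$ independent variables, each with no atom heavier than $1-c$, has no atom heavier than $Cm^{-1/2}$. Hence $\P(M_\infty=0)=0$. Since $\E M_\infty=0$, both signs occur. This proves (i).

\subsection{Infinite mean}

The next lemma holds for every step law.

\begin{lemma}\label{jump}
Suppose that for all $\delta,K>0$,
\[\int_{[K,\infty)}\#\{n\ge0:\P(S_n<-x/2)\le\delta\}\,\mu(dx)=\infty .\]
Then $\limsup S_n=\infty$ a.s.
\end{lemma}

\begin{proof}
Let $D=\int_{[K,\infty)}\#\{n\ge0:S_n\ge-x/2\}\,\mu(dx)$. Let $A$ be an event of probability $2\delta>0$. Every $n$ counted in the hypothesis has $\P(S_n\ge-x/2,A)\ge\delta$, so $\E[D;A]=\infty$. Since $A$ is arbitrary, $D=\infty$ a.s.

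The conditional probabilities $\P_n(\eps_{n+1}=1,\ \xi_{n+1}\ge\max(K,-2S_n))$ add up to at least $(1-p)D$. By the conditional Borel--Cantelli lemma, infinitely many of these events occur. On each of them $S_{n+1}\ge K/2$.
\end{proof}

Let $\E|\xi|=\infty$. We may assume that $\xi$ takes both signs, since otherwise both walks are monotone and unbounded. With the convention $0/0=0$, put
\[m_\pm(x)=\E\min(\xi^\pm,x),\qquad J_\pm=\E\big[\xi^\pm/m_\mp(\xi^\pm)\big].\]
Erickson's theorem \cite{Er} says that $\bar S_n/n\to-\infty$ a.s. if $J_+<\infty$, that $\bar S_n/n\to+\infty$ a.s. if $J_-<\infty$, and that $\bar S$ oscillates otherwise. By symmetry it suffices to prove that $\limsup S_n=\infty$ if $J_+=\infty$, and that $S_n\to-\infty$ if $J_+<\infty$.

Since every step has law $\mu$, Markov's inequality gives $\P(S_n<-x/2)\le2nm_-(x)/x$. Also $x/m_-(x)$ is bounded on bounded sets. So Lemma \ref{jump} applies if $J_+=\infty$.

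Suppose $J_+<\infty$. The variables $\eta_i=\eps_i(V_i\xi_i^+-U_i\xi_i^-)$, $i\ge2$, are i.i.d. and not integrable. We have $\E\min(\eta_i^-,x)\ge(1-p)\E[U_i]\,m_-(x)$. Since $V_i\ge1$ is integrable, the integral $J_+$ of $\eta_i$ is finite too. By Erickson's theorem, $n^{-1}\sum_{i=2}^n\eta_i\to-\infty$. For $N\ge2$, Lemma \ref{clus} and summation by parts now give, a.s. on $\Omega_N$,
\[S_n\le O(n^p)+n^p\sum_{i=N}^ni^{-p}\eta_i\le-n+O(n^p).\]
Letting $N\to\infty$ shows that $S_n\to-\infty$ a.s.

\subsection{Centered subcritical and critical cases}

Let $\E\xi=0$, and suppose the walk is not supercritical. Then $\bar S$ oscillates. By symmetry it suffices to show that $\limsup S_n=\infty$ a.s. Put
\[\psi(x)=\E\min\Big(\frac{\xi^2}{x^2},\frac{|\xi|}x\Big),\qquad\bar\psi(x)=\int_0^1\psi(xs^p)\,ds,\qquad g(x)=\E[\xi;\xi\ge x].\]
Then $h\le\psi$, $h_*\le2\psi$ and $g(x)\le x\psi(x)\le\E|\xi|$. By Lemma \ref{trunc},
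\[\P(S_n<-x/2)\le Cn\bar\psi(x).\]

Suppose first that $g(x)\ge cx\bar\psi(x)$ for all large $x$. We have $\int_{[y,\infty)}x\,\mu(dx)/g(x)\ge1$ for every $y>0$, so these integrals are infinite. Lemma \ref{jump} then applies.

Otherwise $g(x)=o(x\bar\psi(x))$ along some sequence $x\to\infty$, and we work along that sequence. Let $n=\lceil1/\bar\psi(x)\rceil$, $a=x/n^p$ and $y_i=ai^p$. By \eqref{series},
\[x^{1/p}\bar\psi(x)=\int_0^{x^{1/p}}\psi(t^p)\,dt\to\infty,\]
so $a\to\infty$. Comparison with $\int_0^n\psi(at^p)\,dt=n\bar\psi(x)$ gives $\sum_{N<i\le n}\psi(y_i)\to1$ for each fixed $N$. We shall prove that
\[S'=x^{-1}\sum_{N<i\le n}c_{i,n}\xi_i\]
exceeds a positive constant with $\P_N$-probability bounded below.

Independent centered variables $\zeta_i$ satisfy the following form of a bound of Klass \cite{Kl}:
\begin{equation}\label{klass}
\E\Big|\sum\zeta_i\Big|\ge c\min\Big(1,\sum\E\min(\zeta_i^2,|\zeta_i|)\Big).
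\end{equation}
To check it, let $\Phi(t)=\sum\E(1-e^{-t\zeta_i^2})$. By the Marcinkiewicz--Zygmund inequality, the left side is at least
\[c\,\E\Big(\sum\zeta_i^2\Big)^{1/2}\ge c\int_0^\infty(1-e^{-\Phi(t)})\,t^{-3/2}\,dt .\]
Restrict the integral to $t\ge1$ if $\Phi(1)\ge1$, and to $t\le1$ otherwise.

Apply \eqref{klass} to $S'$, given $\HH$ and $\F_N$. On $\Omega_N$, the sum on the right is at least $Q=\sum_{N<i\le n}\eps_iU_i^2\psi(y_i)$. For large $x$ we have $Q\le2$ and $\E_NQ\ge c$. So there is $c_0>0$ such that, for all large $N$ and then all large $x$,
\[\E_N(S')^+=\tfrac12\E_N|S'|\ge3c_0 .\]

For $\lambda\ge1$, let $A$ and $B$ be the parts of $S'$ formed by the terms with $|\xi_i|\le\lambda y_i$ and with $\xi_i>\lambda y_i$. Then $S'\le A+B$. Centering as in Lemma \ref{trunc}, and using Minkowski's inequality for the centering term, we get $\E_NA^2\le C\lambda^2$. Moreover,
\begin{align*}
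\E_NB&\le\frac{Cn}x\int_0^1s^{-p}g(\lambda xs^p)\,ds=\frac{Cn}{(1-p)x}\,\E\Big[\xi^+\min\Big(1,\frac{\xi^+}{\lambda x}\Big)^{1/p-1}\Big]\\
&\le\frac{Cn}x\Big(g(x)+\lambda^{1-1/p}x\bar\psi(x)\Big).
\end{align*}
In the last step we split at $\xi=x$, and used the preceding identity with $\lambda=1$ together with $g(y)\le y\psi(y)$. Fix $\lambda$ so that $\E_NB\le c_0$ for large $x$. Then
\[3c_0\le2c_0+C\lambda\,\P_N(S'>c_0)^{1/2},\]
so $\P_N(S'>c_0)\ge c_1$, with $c_1>0$ independent of $N$.

The first $N$ clusters contribute $O(n^p)=o(x)$ to $S_n$. Hence $\P_N(\limsup S_n=\infty)\ge c_1$ for all large $N$. L\'evy's zero-one law completes the proof of Theorem \ref{osc}. \qed

\section{Recurrence for regular tails}

\begin{theorem}\label{reg}
\textup{(i)} Suppose that $\E\xi=0$ and that, for some $C$ and all large $x$,
\begin{equation}\label{tail}
x\,\E[|\xi|;|\xi|>x]\le C\,\E[\xi^2;|\xi|\le x].
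\end{equation}
Then $S$ is recurrent if $p\le1/2$ or $\E|\xi|^{1/p}=\infty$, and transient otherwise.\\
\textup{(ii)} Suppose that $b_n>0$ and that $\bar S_n/b_n$ converges in distribution to a nondegenerate stable law of index $\alpha\le1$. Then, for every $p$, the walk $S$ is recurrent if $\sum1/b_n=\infty$, and transient otherwise.
\end{theorem}

Condition \eqref{tail} holds if the variance is finite. By Karamata's theorem it also holds in every domain of attraction of index $\alpha\in(1,2]$. No symmetry is needed. For example, let $p>1/2$ and let $\xi$ be centered with $\P(|\xi|>x)\sim x^{-1/p}(\log x)^{-b}$. Then $S$ is recurrent if and only if $b\le1$. For stable steps we obtain:

\begin{corollary}
The one-dimensional Shark Random Swim of index $\alpha\in(0,2]$ is recurrent if $1\le\alpha\le1/p$, and transient otherwise.
\end{corollary}

Let $\varphi$ be the characteristic function of $\xi$. In both parts of the theorem there are $\theta_0,\nu>0$ such that, for $0<|\theta|\le\theta_0$ and $x,\lambda\ge1$,
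\begin{equation}\label{facts}
|\varphi(\theta)|\le e^{-ch(1/|\theta|)},\qquad h(\lambda x)\le C\lambda^{-\nu}h(x),\qquad h_*(x)\le Ch(x).
\end{equation}
We can take $1<\nu<1/p$ in case (i), and $\nu=\alpha/2$ in case (ii).

Indeed, in case (i) the functions $h$, $\psi$ and $x^{-2}\E[\xi^2;|\xi|\le x]$ are comparable for large $x$. The last one equals $-(x\psi(x))'$ almost everywhere, so $x^{1+c}\psi(x)$ is eventually nonincreasing. In case (ii), the classical convergence criteria \cite[Chapter XVII]{Fe} show that $h$ varies regularly with index $-\alpha$ and is comparable to $x^{-2}\E[\xi^2;|\xi|\le x]$. They also show that $nh(b_n)$ and $nh_*(b_n)$ have finite positive limits. This gives the last two bounds in \eqref{facts}. The first follows, for small $\theta$, from
\[1-|\varphi(\theta)|^2=\E[1-\cos\theta(\xi_1-\xi_2)]\ge c\theta^2\,\E[\xi^2;|\xi|\le1/|\theta|].\]

\subsection{Upper bounds on return probabilities}

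For $1\le N\le n<m$ and $a\ge1$, define
\[D_{n,m}(\theta)=\sum_{n<i\le m}h\Big(\frac{(i/m)^p}{|\theta|}\Big),\qquad\tau_a(n,m)=\sum_{n<i\le m}h(ai^p).\]

\begin{lemma}\label{four}
There is $\theta_1\in(0,1)$ with the following property. Let $I$ be the set of even integers, or the set of odd integers, in $(n,m]$. For $0<|\theta|\le\theta_1$,
\begin{equation}\label{f1}
\E_n\Big[1_{\Omega_{N,m}}\prod_{i\in I}|\varphi(c_{i,m}\theta)|\Big]\le Ce^{-cD_{n,m}(\theta)} .
\end{equation}
Moreover, for $1\le|u|\le am^p$,
\begin{equation}\label{f2}
D_{n,m}\big(u/(am^p)\big)\ge c|u|^\nu\tau_a(n,m).
\end{equation}
\end{lemma}

\begin{proof}
Choose $v$ so that $B_i=\{\eps_i=1,\ U_i\ge1/v,\ V_i\le v\}$ has positive probability. Let $d_i\in[0,1]$ be the $i$-th term of $D_{n,m}(\theta)$, and let $i_0=m(v|\theta|/\theta_0)^{1/p}$. Choose $\theta_1$ so that $2i_0\le m$ whenever $|\theta|\le\theta_1$.

For $i\ge i_0$, on $\Omega_{N,m}\cap B_i$ we have $c_{i,m}|\theta|\le\theta_0$, and therefore $|\varphi(c_{i,m}\theta)|\le e^{-cd_i}$. The events $B_i$, $i>n$, are independent of each other and of $\F_n$. So the left side of \eqref{f1} is at most
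\[\exp\Big(-c\sum_{i\in I,\,i\ge i_0}d_i\Big).\]
The $d_i$ are monotone, so dropping the parity restriction only changes the constants. If $i_0>n+1$, the missing terms, with $i<i_0$, add up to at most $i_0$. But then each term with $i_0\le i\le2i_0$ is at least $h(2v/\theta_0)$, and these terms add up to at least $ci_0$. This proves \eqref{f1}.

For \eqref{f2}, let $i_1=(|u|/a)^{1/p}\le m$. If $i\ge i_1$, then $h(ai^p/|u|)\ge c|u|^\nu h(ai^p)$ by \eqref{facts}. If $i<i_1$, then
\[h(ai^p/|u|)\ge h(1)\qquad\text{and}\qquad|u|^\nu h(ai^p)\le C(i_1/i)^{p\nu}.\]
The average of $(i_1/i)^{p\nu}$ over $n<i<i_1$ is at most its average over $1\le i<i_1$, which is bounded because $p\nu<1$.
\end{proof}

Fix $r>0$ and put $A_m=\{|S_m|\le r\}\cap\Omega_{N,m}$, an event in $\F_m$. Esseen's inequality \cite{Pe} states that every real random variable $X$ satisfies
\[\sup_x\P(|X-x|\le r)\le C(r,\theta_1)\int_{-\theta_1}^{\theta_1}|\E e^{\mathrm i\theta X}|\,d\theta .\]
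Apply it given $\HH$ and $\F_n$, and use Lemma \ref{four}. We obtain
\begin{equation}\label{up1}
\P_n(A_m)\le\frac C{am^p}\Big(1+\tau_a(n,m)^{-1/\nu}\Big).
\end{equation}
In case (ii), the bound $D_{n,m}(\theta)\ge(m-n)h(1/|\theta|)$ and \eqref{facts} also give
\begin{equation}\label{up2}
\P_n(A_m)\le C/b_{m-n}.
\end{equation}

\subsection{Lower bounds on return probabilities}

We do not need to identify the limit laws of the walk. It is enough to split the walk into two conditionally independent parts whose limits have analytic densities.

\begin{lemma}\label{pos}
There is $r>0$ such that for all $\kappa,K>0$ there are $R,c>0$ with the following property. Let $L\ge R$, and let $X,X'$ be independent random variables, each satisfying
\begin{equation}\label{hyp}
\E|X/L|^{1/4}+\int_{|u|\le\theta_1L}e^{\kappa|u|^{1/2}+\kappa\min(|u|,R)}\,|\E e^{\mathrm iuX/L}|\,du\le K .
\end{equation}
Then $\P(|X+X'|\le r)\ge c/L$.
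\end{lemma}

\begin{proof}
Let
\[f(x)=\Big(1-\frac{x^2}{r^2}\Big)\Big(\frac{\sin(\theta_1x/4)}{\theta_1x/4}\Big)^4,\]
with $r$ so large that $\int f>0$. Then $f\le1_{[-r,r]}$, and the Fourier transform $\hat f$ is continuous and vanishes outside $[-\theta_1,\theta_1]$.

If the lemma fails, there is a sequence of examples with $R\to\infty$ and $L\,\P(|X+X'|\le r)\to0$. Along a subsequence, $X/L$ and $X'/L$ converge in distribution. By Fatou's lemma, the limiting characteristic functions are integrable against $e^{\kappa|u|}$. So the limits have real analytic densities, which vanish only on discrete sets. Their convolution $f_0$ is therefore positive at $0$. By \eqref{hyp}, the tails of the following integral are uniformly small, and so
\[L\,\E f(X+X')=\frac1{2\pi}\int\hat f(u/L)\,\E e^{\mathrm iu(X+X')/L}\,du\longrightarrow\hat f(0)f_0(0)>0 .\]
This is a contradiction.
\end{proof}

In the next lemma, $A_m$ is defined with the radius $r$ of Lemma \ref{pos}.

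\begin{lemma}\label{low}
Suppose that we are in case \textup{(i)} and $1\le\tau_a(N,m)\le3$, or in case \textup{(ii)} with $\alpha=1$ and $a=b_m/m^p$. There is $c>0$ such that, for all large $N$,
\[\P_N(A_m)\ge\frac c{am^p}\]
as soon as $a$ and $m$ exceed a finite $\F_N$-measurable threshold.
\end{lemma}

\begin{proof}
Put $L=am^p$. For large $m$ we have $c\le\tau_a(N,m)\le C$ in case (ii) as well, because Potter's bounds give
\[h(b_m)\le h(b_m(i/m)^p)\le C(m/i)^{(1+p)/2}h(b_m).\]
For every fixed $R\ge1$ and all large $m$,
\begin{equation}\label{Dlow}
D_{N,m}(u/L)\ge c\big(|u|^{1/2}+\min(|u|,R)\big),\qquad1\le|u|\le L,
\end{equation}
where $c$ depends on neither $R$ nor $N$. In case (i) this follows from \eqref{f2}. In case (ii), the first term comes from \eqref{f2}. The second comes from $D_{N,m}(u/L)\ge(m-N)h(b_m/|u|)$ and regular variation with index $-1$.

Let $X'$ be the sum of $c_{i,m}\xi_i$ over the odd $i\in(N,m]$, and let $X=S_m-X'$. Given $\HH$ and $\F_N$, these two variables are independent, and the contribution of the first $N$ clusters to $X$ is a constant. Since $\sup_mm^{-p}|\sum_{i\le N}c_{i,m}\xi_i|<\infty$ a.s., this contribution lies in $[-L,L]$ with $\P_N$-probability tending to one as $a\to\infty$, uniformly in $m$.

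By Lemma \ref{trunc} and \eqref{facts}, for $\lambda\ge1$ the sums over even and over odd $i\in(N,m]$ exceed $\lambda L$ in absolute value with $\P_N$-probability at most $C\lambda^{-1/2}$. After division by $L$, they thus have bounded moments of order $1/4$. Combine this with \eqref{f1}, \eqref{Dlow} and Markov's inequality. We find $\kappa$ and $K$, independent of $R$ and $N$, such that with $\P_N$-probability at least $1/2$ the event $\Omega_N$ occurs and the conditional laws of $X$ and $X'$ satisfy \eqref{hyp}. Now take $R$ from Lemma \ref{pos} and apply that lemma to the conditional laws.
\end{proof}

\subsection{Proof of Theorem \ref{reg}}

Transience in (i) follows from Theorem \ref{osc}. Transience in (ii) follows from \eqref{up2} with $n=N$ and the Borel--Cantelli lemma, on letting $r$ and $N$ tend to infinity.

For recurrence, take $N\le n_1<n_2$ and weights $\lambda_m\ge0$, and let all indices range over $(n_1,n_2]$. Decomposing according to the first $n$ for which $A_n$ occurs gives
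\begin{equation}\label{first}
\sum_m\lambda_m\P_N(A_m)\le\P_N\Big(\bigcup_mA_m\Big)\max_n\Big(\lambda_n+\sum_{m>n}\lambda_m\|\P_n(A_m)\|_\infty\Big).
\end{equation}

In case (i), suppose the walk is not supercritical, and let $a$ be large. Let $n_1$ and $n_2$ be the first indices at which $\tau_a(N,\cdot)$ reaches $1$ and $2$. They exist by \eqref{series}, and they tend to infinity with $a$. Take $\lambda_m=am^ph(am^p)$, which is at most $\E|\xi|$. By Lemma \ref{low}, the left side of \eqref{first} is at least $c$. By \eqref{up1}, the expression in the maximum is at most
\[\E|\xi|+C\sum_{m>n}h(am^p)\big(1+\tau_a(n,m)^{-1/\nu}\big)\le\E|\xi|+C\int_0^3(1+t^{-1/\nu})\,dt ,\]
and the integral is finite because $\nu>1$.

In case (ii), $\sum1/b_n=\infty$ forces $\alpha=1$, and then $b_m/m^p\to\infty$. Take $\lambda_m=1$ and $n_1$ large. The left side of \eqref{first} is at least $c\sum_{n_1<m\le n_2}1/b_m$. By \eqref{up2}, the maximum is at most $1+C\sum_{1\le m\le n_2}1/b_m$. Let $n_2\to\infty$.

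In both cases we get $\P_N(|S_m|\le r\text{ for some }m>n_1)\ge c$ for arbitrarily large $n_1$, with $c$ independent of $N$. By L\'evy's zero-one law, $\liminf|S_m|\le r$ a.s. The variable $\xi$ takes both signs, in case (ii) because the limit is a Cauchy law. Lemma \ref{dich} gives recurrence. \qed

\section{A characterization of the sets of recurrent parameters}

We now fix the step law and let $p$ vary.

\begin{theorem}\label{diag}
Let $1\le q<2$.\\
\textup{(i)} For every step law, the set of $p\in(1/2,1)$ for which $S$ is recurrent is a $G_\delta$ set. If $\E|\xi|^q<\infty$, this set is contained in $(1/2,1/q)$.\\
\textup{(ii)} Let $E\subset(1/2,1/q)$ be a $G_\delta$ set. There is a mixture of centered normal laws, with variances at least one and with $\E|\xi|^q<\infty$, for which $S$ is recurrent if $p\in(0,1/2]\cup E$ and transient for all other $p\in(0,1)$.
\end{theorem}

Part (i) is short. The probability that $|S_n|<1/m$ for some $n\in[m,m']$ is a polynomial in $p$. Its supremum over $m'$ is a lower semicontinuous function $\pi_m(p)$. The set of recurrent parameters is $\bigcap_{m,j}\{\pi_m>1-1/j\}$, which is a $G_\delta$ set. The second claim follows from Theorem \ref{osc}. The rest of the section proves (ii).

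\subsection{Some results on normal mixtures}

Let $\xi=x_JG$, where $G$ is standard normal and $J$ is independent of $G$, with $\P(J=j)=1/t_j$ for $j\ge0$. We assume that
\[x_0=1,\qquad x_j\ge1,\qquad t_1\ge4,\qquad t_{j+1}\ge2t_j\quad(j\ge1).\]
The number $t_0\in(1,2]$ is determined by the others. We call $J$ the \emph{level} of the step. A repeated step keeps its level, and we add the levels of $\xi_1,\dots,\xi_n$ to $\F_n$. Let $\G$ be generated by $\HH$ and all the levels. Given $\G$, the walk is a centered Gaussian process.

Let $S^{(j)}$ be the sum of the steps of level $j$, and let $S^{[k]}=\sum_{j\le k}S^{(j)}$. These are again step-reinforced walks, with martingales $M^{(j)}$ and $M^{[k]}$. Let $\sigma_k$ be the time of the first step of level $k$, and put
\[w_j=x_jt_j^{-p},\qquad v_j=x_j^2/t_j .\]
Roughly speaking, level $j$ first appears at time $t_j$, and from then on it contributes $w_jn^p$ to $S_n$.

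In this subsection $p>1/2$, and constants depend only on $p$. Lemma \ref{mart}, \eqref{L2} and Doob's inequality give, for real $n\ge1$,
\begin{equation}\label{sup}
\E\sup_m|M^{(j)}_m|\le Cw_j,\qquad\E\sup_{m\ge n}|M^{(j)}_m-M^{(j)}_\infty|\le Cw_j(n/t_j)^{1/2-p}.
\end{equation}
Step $\sigma_k$ is fresh, and $\E\sigma_k\le Ct_k$. Given $\G$, the variable $M^{[k]}_\infty$ is normal with standard deviation at least $x_kX_{\sigma_k}$. By Lemma \ref{clus}(c), for every $\kappa>0$,
\begin{equation}\label{anti}
\P\big(|M^{[k]}_\infty|\le\kappa w_k\big)\le\E\min\big(1,\kappa t_k^{-p}/X_{\sigma_k}\big)\le C\kappa^{1/4}.
\end{equation}

The next lemma says that level $k$ is unlikely to produce a return if it is much stronger, or much weaker, than the earlier levels. Let
\[B_k=\{|S^{[k]}_n|\le1\text{ for some }n\ge\sigma_k\}.\]

\begin{lemma}\label{miss}
Let $k\ge1$ and $R\ge1$. Then $\P(B_k)\le CR^{-c}$ in each of the following situations.\\
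\textup{(a)} $\sum_{i<k}w_i\le w_k/R$.\\
\textup{(b)} For some $j<k$ we have $\sum_{i<j}w_i\le w_j$, $\ \sum_{j<i\le k}w_i\le w_j/R$ and $t_k\ge R^2t_j$.
\end{lemma}

\begin{proof}
Suppose that some $j\le k$ satisfies the two conditions on sums in (b). We claim that
\begin{equation}\label{freeze}
\P\big(|S^{[k]}_n|\le1\text{ for some }n\ge Rt_j\big)\le CR^{-c}.
\end{equation}
On this event,
\[|M^{[j]}_\infty|\le(Rt_j)^{-p}+\sum_{i\le j}\sup_{n\ge Rt_j}|M^{(i)}_n-M^{(i)}_\infty|+\sum_{j<i\le k}\sup_n|M^{(i)}_n| .\]
By \eqref{sup}, the right side has mean at most $Cw_jR^{1/2-p}$. Markov's inequality and \eqref{anti}, with $\kappa=R^{(1/2-p)/2}$, give \eqref{freeze}. Part (b) follows, since there $\P(\sigma_k<Rt_j)\le Rt_j/t_k\le1/R$.

For (a), let $n_*=R^{1/4}t_k$. The times $n\ge n_*$ are covered by \eqref{freeze}, with $j=k$ and with $R^{1/4}$ in place of $R$. By \eqref{sup},
\[\E\max_{n\le n_*}|S^{[k-1]}_n|\le Cx_kR^{-3/4}.\]
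Also $x_k\ge w_k\ge Rw_0\ge R/2$. So, outside an event of probability $CR^{-1/4}$, a return at a time $n\in[\sigma_k,n_*]$ forces $|S^{(k)}_n|\le3x_kR^{-1/2}$. The walk $S^{(k)}$ moves only at steps of level $k$, and the expected number of these up to time $n_*$ is at most $R^{1/4}$. Given $\G$, its position after each of them is normal with standard deviation at least $x_k$. A union bound gives the probability $CR^{1/4}R^{-1/2}$.
\end{proof}

\subsection{Construction of the step law}

Put $\bar p=1/q$. Write $E=\bigcap_mO_m$, where $O_1\supset O_2\supset\cdots$ are nonempty open subsets of $(1/2,\bar p)$. By a Whitney decomposition, $O_m$ is a countable union of compact intervals $[\alpha,\beta]$ with $\beta-\alpha\le1-\beta$. These have enlargements $[\alpha-\eta,\beta+\eta]\subset O_m$, with $\eta>0$, such that each point belongs to only finitely many enlargements. (From now on $\alpha$ denotes an endpoint.) List the intervals obtained for all $m$, with repetitions, as $I_s=[\alpha_s,\beta_s]$, $s\ge1$, with margins $\eta_s$ and enlargements $I_s^+$. Then
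\begin{equation}\label{cover}
\begin{aligned}
&\text{each }p\in E\text{ lies in infinitely many }I_s,\\
&\text{each }p\notin E\text{ lies in only finitely many }I_s^+.
\end{aligned}
\end{equation}

We choose the levels in stages $s=1,2,\dots$, and omit the index $s$ from $\alpha,\beta,\eta$. At stage $s$, let $l\ge1$ be the first level not yet chosen.

Replacing all levels $j\ge l$ by level $0$ gives a step law of finite variance which is already determined. By Theorem \ref{reg}, its walk is recurrent for $p\le1/2$. By Dini's theorem there is $n_s$ such that, for all $p\in[2^{-s},1/2]$, this walk visits $[-1,1]$ between times $s$ and $n_s$ with probability at least $1-2^{-s}$.

Put $x_l=2^{-s}t_l^{\bar p}$. Choose $t_l$ so large that the standing assumptions hold and
\begin{equation}\label{open}
t_l\ge2^sn_s,\qquad v_l\ge\sum_{j<l}x_j^2,\qquad t_l^{1/s}\ge4^s\sum_{j<l}x_j .
\end{equation}
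The last condition implies
\begin{equation}\label{reset}
w_l\ge2^s\sum_{j<l}w_j\qquad\text{whenever }p\le\bar p-1/s .
\end{equation}
Next choose $\rho$ so large that
\begin{equation}\label{rho}
\rho^{2\alpha-1}\ge2,\qquad\rho^{\bar p-\beta}\ge t_l,\qquad(1+\log\rho)\,\rho^{-\eta/s}\le2^{-s}.
\end{equation}
The stage is completed by the levels $l+i$, for $1\le i\le\lfloor(\beta-\alpha)\log\rho\rfloor+1$, with
\begin{equation}\label{chain}
t_{l+i}=\rho\,t_{l+i-1},\qquad x_{l+i}=\rho^\beta e^{1-i}\,x_{l+i-1}.
\end{equation}

The ratios $x_{l+i}/x_{l+i-1}$ lie between $\rho^\alpha$ and $\rho^\beta$. Hence $v_j$ at least doubles from one level of the stage to the next. By \eqref{open}, all levels $j$ of the stage satisfy
\begin{equation}\label{var}
v_j\ge1\qquad\text{and}\qquad\sum_{i\le j}v_i\le2v_j .
\end{equation}
Within stage $s$, the numbers $x_jt_j^{-\bar p}$ start at $2^{-s}$ and decrease by a factor of at least $4$ at each level. So
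\[\E|\xi|^q=\E|G|^q\sum_j(x_jt_j^{-\bar p})^q<\infty .\]

A step of level at least $l$ occurs by time $n_s$ with probability at most $2n_s/t_l\le2^{1-s}$. By the choice of $n_s$, for every $p\le1/2$ the walk $S$ a.s. visits $[-1,1]$ infinitely often. It is then recurrent by Lemma \ref{dich}. For $\bar p\le p<1$ it is transient by Theorem \ref{osc}. It remains to consider $1/2<p<\bar p$.

\subsection{Transience for $p\notin E$}

Let $s$ be so large that $p\le\bar p-1/s$ and $p\notin I_s^+$. By \eqref{reset} and Lemma \ref{miss}(a), $\P(B_l)\le C2^{-cs}$. Let $k>l$ be a level of stage $s$, and put $R=\rho^\eta/2$. Then $R\ge1$ by \eqref{rho}, and $R^2\le\rho$ because $\eta<1/4$.

If $p<\alpha-\eta$, then $w_j$ grows by a factor of at least $\rho^\eta\ge2$ at each level of the stage. So $\sum_{j<k}w_j\le2w_{k-1}\le w_k/R$, and Lemma \ref{miss}(a) applies. If $p>\beta+\eta$, then $w_j$ decreases by at least that factor, and Lemma \ref{miss}(b) applies with $j=l$. In either case the sum of $\P(B_k)$ over the levels of stage $s$ is at most
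\[C2^{-cs}+C(1+\log\rho)\rho^{-c\eta}.\]
By \eqref{rho} this is summable in $s$. So a.s. only finitely many $B_k$ occur.

Let $k(n)$ be the highest level among the first $n$ steps. Then $k(n)\to\infty$, $n\ge\sigma_{k(n)}$ and $S_n=S_n^{[k(n)]}$. Hence $|S_n|>1$ for all large $n$, and Lemma \ref{dich} gives transience.

\subsection{Recurrence for $p\in E$}

Fix $\delta\in(0,1)$. By \eqref{cover} there are arbitrarily large $s$ with $p\in I_s$ and $p\le\bar p-1/s$. For such a large $s$, put
\[k=l+\lfloor(\beta-p)\log\rho\rfloor+1,\qquad t=\lfloor\delta t_k/4\rfloor,\qquad\tilde S=S^{[k-1]}.\]
The level $k$ belongs to stage $s$, and it is the one that matches the lower levels. Indeed, by \eqref{chain},
\[e^d\le w_{k-d}/w_{k-d-1}<e^{d+1},\qquad0\le d<k-l .\]
Let $d_0=\lceil1/(1-p)\rceil$. Call a level $j$ with $l\le j<k$ \emph{near} if $j\ge k-d_0$, and \emph{far} otherwise. Using \eqref{reset}, we have
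\begin{equation}\label{match}
\sum_{j<k}w_j\le Cw_k,\qquad\text{and}\qquad w_j\ge cw_k\quad\text{for near }j.
\end{equation}
Since $1-p\le1-\alpha\le2(1-\beta)$, we also have $(1-\beta)d_0\ge1/2$. No constant below depends on $s$.

The key step is that the levels below $k$ visit a positive fraction of an interval of length of order $x_k$.

\begin{proposition}\label{range}
For every $\delta'>0$ there is $K=K(p,\delta,\delta')$ such that, with probability at least $1-\delta'$, the set
\[\Sigma=\bigcup_{2t\le n\le3t}[\tilde S_n-1,\tilde S_n+1]\]
is contained in $[-Kx_k,Kx_k]$ and has Lebesgue measure at least $x_k/K$.
\end{proposition}

\begin{proof}
By \eqref{sup} and \eqref{match}, $\E\max_{n\le3t}|\tilde S_n|\le Cx_k$. So for large $K$ the inclusion fails with probability at most $\delta'/3$. By \eqref{anti} and \eqref{match}, there is $\kappa>0$ such that
\[\Gamma=\{|M^{[j]}_\infty|\ge\kappa w_k\text{ for all near }j\}\]
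has probability at least $1-\delta'/3$. Allowing constants to depend on $\kappa$, we shall prove that for $2t\le n\le3t$,
\begin{equation}\label{green}
\sum_{n<m\le3t}\P\big(|\tilde S_m-\tilde S_n|\le2,\ \Gamma\big)\le C\,t_k/x_k .
\end{equation}

This suffices. Let $\mathcal N$ be the number of pairs $(n,m)\in[2t,3t]^2$ with $|\tilde S_m-\tilde S_n|\le2$. Since $x_k\le t_k$, \eqref{green} gives $\E[\mathcal N;\Gamma]\le C(t+1)t_k/x_k$. Apply the Cauchy--Schwarz inequality to the sum of the indicators of the intervals forming $\Sigma$. It shows that $\Sigma$ has measure at least $2(t+1)^2/\mathcal N$. As $t+1\ge\delta t_k/4$, Markov's inequality gives the proposition.

To prove \eqref{green}, write $z=m-n$. Let $F_j$ be the number of fresh steps of level $j$ at times in $(n,m]$. It is binomial with parameters $z$ and $(1-p)/t_j$. Let $H_j\in\G$ be the event that $j$ is the highest level below $k$ that occurs at these times.

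If no $H_j$ with $l\le j<k$ occurs, then $F_l=0$. This contributes at most $Ct_l$ to \eqref{green}, and $t_l\le\rho^{1-\beta}\le t_k/x_k$.

Now let $l\le j<k$. On $H_j$, the increment $\tilde S_m-\tilde S_n$ equals $\Delta=S^{[j]}_m-S^{[j]}_n$. Given $\G$, it is centered normal with standard deviation at least $1/\Theta$, where
\[\Theta=x_j^{-1}\max(1,F_j)^{-1/2}\le1 .\]
In particular $\P(|\Delta|\le2\mid\G)\le2\Theta$ on $H_j$. A binomial variable $F$ satisfies
\[\E\max(1,F)^{-2}\le\E\frac6{(F+1)(F+2)}\le\frac6{(\E F)^2},\]
and therefore
\begin{equation}\label{theta}
\|\Theta\|_4\le C(zv_j)^{-1/2}.
\end{equation}

\emph{Far levels.} Here $j+1<k$, so $H_j$ implies $F_{j+1}=0$. By H\"older's inequality and \eqref{theta}, level $j$ contributes at most
\[C\sum_{z\ge1}(zv_j)^{-1/2}e^{-cz/t_{j+1}}\le C\rho^{1/2}\,\frac{t_j}{x_j}\le C\rho^{1/2-(1-\beta)(k-j)}\,\frac{t_k}{x_k}.\]
Since $(1-\beta)d_0\ge1/2$ and $\rho^{1-\beta}\ge4$, the sum over all far levels is at most $Ct_k/x_k$.

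\emph{Near levels.} Here we use the bias of the walk $S^{[j]}$. Write $M=M^{[j]}$ and
\[\Delta=(\gamma_m-\gamma_n)M_\infty+\Xi,\qquad\Xi=\gamma_m(M_m-M_n)-(\gamma_m-\gamma_n)(M_\infty-M_n).\]
The difference $\gamma_m-\gamma_n$ is comparable to $zt^{p-1}$, and $z\le t$. So \eqref{L2} and \eqref{var} give $\E\Xi^2\le Czv_j$. On $\Gamma$, since $t\le t_k$,
\[|\Delta-\Xi|\ge y:=cz\,x_k/t_k .\]
Given $\G$, the pair $(\Delta,\Xi)$ is centered Gaussian, and on $H_j$ the variance of $\Delta$ is at least one. If we also condition on a value of $\Delta$ in $[-2,2]$, the second moment of $\Xi$ is thus at most $5\,\E[\Xi^2\mid\G]$. By Chebyshev's inequality, on $H_j$,
\[\P(|\Delta|\le2,\ \Gamma\mid\G)\le C\,\Theta\,\min\Big(1,\frac{1+\E[\Xi^2\mid\G]}{y^2}\Big).\]
The minimum lies in $[0,1]$ and has mean at most $Cz_*/z$, where $z_*=v_j(t_k/x_k)^2$. By H\"older's inequality with exponents $4$ and $4/3$, level $j$ contributes at most
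\[C\sum_{z\ge1}(zv_j)^{-1/2}\min(1,z_*/z)^{3/4}\le C(z_*/v_j)^{1/2}=C\,t_k/x_k .\]
There are at most $d_0$ near levels, so \eqref{green} follows.
\end{proof}

We now use a single step of level $k$ to move the set $\Sigma$ onto the origin. Let $A$ be the event that no step of level at least $k$ occurs up to time $t$. Then $\P(A)\ge1-2t/t_k\ge1-\delta/2$. Let $Q$ be the event that exactly one step in $(t,3t]$ has level at least $k$, and that this step has level $k$ and occurs by time $2t$.

After time $t$, as long as at most one step of level at least $k$ has occurred, the next step has such a level with conditional probability at most $2(1-p)/t_k+p/t\le1/t$. Hence, on $A$,
\[\P_t(Q)\ge t\,\frac{1-p}{t_k}\Big(1-\frac1t\Big)^{2t}\ge2c_1\]
for some $c_1=c_1(p,\delta)>0$.

Let $Q'$ be the event in Proposition \ref{range}, with $\delta'=c_1\delta/2$. By Markov's inequality, $\P_t(Q')\ge1-c_1$ with probability at least $1-\delta/2$. So, with probability at least $1-\delta$, the event $A$ occurs and $\P_t(Q\cap Q')\ge c_1$.

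On $A\cap Q$ we have $S_n=\tilde S_n+x_kG$ for $2t\le n\le3t$, where $x_kG$ is the single step of level $k$. Given $\F_t$, $\G$ and the whole path of $\tilde S$, the variable $G$ is standard normal. On $Q'$, the conditional probability that $-x_kG\in\Sigma$ is thus at least $c_2=e^{-K^2/2}/(K\sqrt{2\pi})$. It follows that
\begin{equation}\label{end}
\P\Big(\P_t\big(|S_n|\le1\text{ for some }n>t\big)\ge c_1c_2\Big)\ge1-\delta
\end{equation}
for arbitrarily large $t$.

By L\'evy's zero-one law, as $t\to\infty$ the conditional probability in \eqref{end} tends to zero a.s. on the event that $S$ visits $[-1,1]$ only finitely often. That event therefore has probability at most $\delta$. Since $\delta$ was arbitrary, Lemma \ref{dich} shows that $S$ is recurrent. This completes the proof of Theorem \ref{diag}. \qed

\end{document}
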